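\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\hZ}{\hat{\mathbb Z}}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\Qlbar}{\overline{\mathbb Q}_\ell}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
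\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\tr}{tr}

\title{Sylow subgroups of Galois groups of global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, up to isomorphism, the Sylow subgroups of the absolute Galois groups of global function fields. When the constant field has $p^a$ elements and $\ell\neq p$, a complete invariant of the $\ell$-Sylow subgroup is the pair formed by $p$ and the $\ell$-part of $a$, and this pair can be read off from the maximal metabelian quotient. We also prove that an $\ell$-Sylow subgroup of the \'etale or tame fundamental group of any hyperbolic curve over $\F_{p^a}$ determines the same pair. The proofs attach to a Sylow subgroup a set of $\ell$-adic numbers, defined up to a scalar, identify it with a set of logarithms of Weil numbers, and remove the scalar by the six exponentials theorem.
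\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\ell$ be a prime. The $\ell$-Sylow subgroups of the absolute Galois group $G_K$ of a field $K$ are all conjugate, so their isomorphism class is an invariant of $K$. Serre asked for this invariant when $K$ is a finite extension of $\Q_\ell$, and Labute \cite{Labute} determined it by classifying the Demu\v{s}kin groups of countable rank. For a local field of residue characteristic $p\neq\ell$, the Sylow subgroup is $\Z_\ell(1)\rtimes\Z_\ell$. This group depends only on its image under the cyclotomic character, so it forgets $p$. For example, $\F_7((t))$ and $\F_{13}((t))$ give isomorphic $3$-Sylow subgroups.

The Sylow subgroups for global fields were studied by Bary-Soroker, Jarden and Neftin \cite{BJN}. When $K$ is a global function field of characteristic $p\neq\ell$, they showed that an $\ell$-Sylow subgroup of $G_K$ has the form
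\[
P= F\rtimes\Z_\ell,
\]
where $F$ is a free pro-$\ell$ group of countably infinite rank, and that every finite $\ell$-group with a $\Z_\ell$ action is an equivariant quotient of $F$. So neither $F$ nor its finite equivariant quotients can tell two such fields apart. The isomorphism class of $P$ depends on finer properties of the $\Z_\ell$ action, whose determination was left open in \cite{BJN}.

In this paper, we solve the isomorphism problem for these groups. In contrast to the local case, $P$ always remembers the characteristic. The same holds when $G_K$ is replaced with the fundamental group of a hyperbolic curve over a finite field.

\subsection{Main results}

We write $v_\ell$ for the $\ell$-adic valuation. The prime $\ell=2$ is allowed throughout.

\begin{theorem}\label{thm:classification}
Let $K$ be a global function field with constant field $\F_{p^a}$, where $p\neq\ell$, and let $K'$ be any global field. Let $P$ and $P'$ be $\ell$-Sylow subgroups of $G_K$ and $G_{K'}$. Then the following are equivalent.
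\begin{enumerate}
\item\label{item:groups} The groups $P$ and $P'$ are isomorphic.
\item\label{item:metabelian} The maximal metabelian quotients of $P$ and $P'$ are isomorphic.
\item\label{item:numbers} The field $K'$ has characteristic $p$, and its constant field $\F_{p^{a'}}$ satisfies $v_\ell(a')=v_\ell(a)$.
\item\label{item:fields} The fixed fields of $P$ and $P'$ are isomorphic.
\end{enumerate}
\end{theorem}

In characteristic $\ell$, the $\ell$-Sylow subgroup is always free of countably infinite rank, so the theorem completes the classification for all global function fields and all primes. It shows, for example, that $\F_7(t)$ and $\F_{13}(t)$ give non-isomorphic $3$-Sylow subgroups. These two groups do not even have isomorphic open subgroups (Corollary~\ref{cor:commensurable}).

The characteristic is detected by the eigenvalues of the $\Z_\ell$ action. Identify $\Gal(\Fbar/\F_p)$ with $\hZ$ by sending $x\mapsto x^p$ to $1$. The action of $G_K$ on $\Fbar$, followed by the projection $\hZ\to\Z_\ell$, gives the \emph{degree map}
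\[
d: G_K\longrightarrow\Z_\ell .
\]
Then $d(P)=a\Z_\ell$ and $F=P\cap\ker d$. Recall that a \emph{Weil $q$-number} is an algebraic integer all of whose complex conjugates have absolute value $q^{1/2}$.

\begin{theorem}\label{thm:eigenvalues}
Let $K$ and $P$ be as in Theorem~\ref{thm:classification}, let $q=p^a$, and choose $\gamma\in P$ with $d(\gamma)=a$. Let $\lambda$ be an element of a finite extension $E$ of $\Q_\ell$. There is a nonzero continuous homomorphism $c:F\to E$ such that
\[
c(\gamma x\gamma^{-1})=\lambda\, c(x)\quad\text{for all }x\in F
\]
if and only if $|\lambda-1|_\ell<1$ and $\lambda$ is either a Weil $q$-number or the product of $q$ and a root of unity.
\end{theorem}

This does not yet imply Theorem~\ref{thm:classification}. A priori, an abstract isomorphism preserves $d$ only up to a scalar in $\Q_\ell^\times$, and so it could raise all the eigenvalues to one $\ell$-adic power. We use transcendence theory to rule this out. The argument needs only three multiplicatively independent eigenvalues, so it also applies to much smaller Galois groups.

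We call a Galois extension $\Omega$ of a global function field $K$ \emph{hyperbolic} if
\begin{itemize}
\item $\Omega$ contains the maximal unramified extension of each finite subextension of $\Omega/K$, and
\item some finite subextension of $\Omega/K$ has genus at least $2$.
\end{itemize}
The groups $\Gal(\Omega/K)$ obtained in this way include $G_K$, the \'etale fundamental group of any smooth affine curve over a finite field, and the \'etale and tame fundamental groups of any hyperbolic curve over a finite field, projective or not. Since $\Fbar\subset\Omega$, the degree map is defined on $\Gal(\Omega/K)$.

\begin{theorem}\label{thm:curves}
Let $K$ and $K'$ be global function fields whose constant fields have $p^a$ and $(p')^{a'}$ elements, where $p,p'\neq\ell$. Let $\Omega/K$ and $\Omega'/K'$ be hyperbolic extensions with degree maps $d$ and $d'$. Suppose that $f:P\to P'$ is an isomorphism between $\ell$-Sylow subgroups of $\Gal(\Omega/K)$ and $\Gal(\Omega'/K')$. Then the following hold.
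\begin{enumerate}
\item We have $p=p'$.
\item We have $d'\circ f=d$. In particular, $v_\ell(a)=v_\ell(a')$.
\item\label{item:factors} The same simple abelian varieties over $\Fbar$ occur as isogeny factors of the Jacobians of the finite subextensions of $\Omega/K$ and of $\Omega'/K'$.
\end{enumerate}
\end{theorem}

\subsection{Prior works and further questions}

Uchida \cite{Uchida} proved that a global function field is determined by its absolute Galois group, and Tamagawa \cite{Tamagawa} proved the analogue for affine hyperbolic curves over finite fields. Sa\"idi and Tamagawa \cite{ST09, ST18} recovered the constant field and the Frobenius element from the geometrically prime-to-$p$ fundamental group, and from the geometrically pro-$\Sigma$ fundamental group for large sets $\Sigma$ of primes. For recent results on recovering a number field from a quotient of its absolute Galois group, see \cite{KS}.

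Passing to a Sylow subgroup loses a different kind of information. The group does not change when the field is replaced with a separable extension of degree prime to $\ell$. So it cannot determine $K$, or even the genus of $K$, and the Tate module of $K$ is no longer a distinguished quotient of the geometric part. Lubotzky and Neftin \cite{LN} showed that even the Sylow subgroups at all primes together do not determine a number field. As far as we know, it was not previously known that a Sylow subgroup determines the characteristic $p\neq \ell$ of a global function field.

Two ideas in the proofs are borrowed. Using the six exponentials theorem to show that an $\ell$-adic exponent is rational goes back to Serre's work on locally algebraic representations \cite[Chap.~III]{Serre-abelian}. The divisor class in Lemma~\ref{lem:divisibility} is the one that defines the Frobenius linear series in the theory of curves over finite fields (see \cite{HKT}).

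We do not settle the isomorphism problem for two number fields. There the role of the Weil numbers should be played by the zeros of Iwasawa polynomials, to which our transcendence argument does not apply. We also do not know whether the conclusions of Theorem~\ref{thm:curves} suffice to classify the Sylow subgroups for projective curves. For $p\geq5$, Bogomolov and Tschinkel \cite{BT} proved that every curve over $\Fbar$ is dominated by an \'etale cover of any given hyperelliptic curve of genus at least $2$, and they conjectured that ``hyperelliptic'' can be dropped. Their conjecture would make the invariant in Theorem~\ref{thm:curves}\eqref{item:factors} the same for all projective hyperbolic curves in characteristic $p$.

\subsection{Outline of the paper}

In Section~\ref{sect:spectrum}, we define the spectrum of a pro-$\ell$ group in \S\ref{ss:definition}, and we compare the cohomology of a Sylow subgroup with that of open subgroups in \S\ref{ss:descent}. In Section~\ref{sect:weil}, we express the spectrum in terms of Weil numbers and prove Theorem~\ref{thm:eigenvalues}. In Section~\ref{sect:covers}, we find three independent Frobenius eigenvalues in the \'etale covers of any curve of genus at least $2$. In Section~\ref{sect:isomorphism}, we give the transcendence argument in \S\ref{ss:rescaling}, and prove Theorems~\ref{thm:curves} and \ref{thm:classification} in \S\ref{ss:proof-curves} and \S\ref{ss:proof-classification}.

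\subsection{Notation}

Subgroups of profinite groups are closed, and homomorphisms and cochains are continuous. The letter $E$ denotes a finite extension of $\Q_\ell$ inside $\Qlbar$, which we enlarge when necessary, and $\calO$ denotes its ring of integers. For a character $\psi$ with values in $\calO^\times$, we write $\calO(\psi)$ and $E(\psi)$ for the corresponding modules of rank one. A \emph{principal unit} is an element $\lambda\in\Qlbar$ with $|\lambda-1|_\ell<1$. For such $\lambda$, the power $\lambda^x$ is defined for all $x\in\Z_\ell$.

Let $\overline\Q$ be the algebraic closure of $\Q$ in $\Qlbar$, and define
\[
\calU:=\{\alpha\in\overline\Q^{\times} \mid |\alpha|_\ell=1\}\big/\{\text{roots of unity}\}.
\]
This is a $\Q$-vector space, written multiplicatively. The $\ell$-adic logarithm gives an \emph{injective} $\Q$-linear map $\log:\calU\to\Qlbar$. We fix an archimedean absolute value $|\cdot|$ on $\overline\Q$, which is well defined on $\calU$. If $p\neq\ell$, then a Weil $p^b$-number $\alpha$ divides $p^b$, so it is an $\ell$-adic unit. We call $\alpha^{1/b}\in\calU$ its \emph{normalization}. It satisfies $|\alpha^{1/b}|=p^{1/2}$.

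For a global function field $L$, we write $\Jac(L)$ for the Jacobian, over the constant field of $L$, of the smooth projective curve with function field $L$. By Weil's theorem, the Frobenius eigenvalues of an abelian variety over $\F_r$ are Weil $r$-numbers. Their normalizations do not change under finite extension of the base field.

\section{Definition of the spectrum}\label{sect:spectrum}

\subsection{Group theoretical definition}\label{ss:definition}

\begin{definition}[The spectrum and the virtual spectrum]\label{def:spectrum}
Let $H$ be a pro-$\ell$ group and $d:H\to\Z_\ell$ a nonzero homomorphism. A nontrivial character $\psi:H\to\calO^\times$ that is trivial on $\ker d$ is \emph{exceptional} if $H^1(H,E(\psi))\neq0$. Its \emph{slope} is the number $s\in\Qlbar$ such that $\log\circ\,\psi=s\cdot d$.

The \emph{spectrum} $\Sigma(H,d)$ is the set of slopes of the exceptional characters, as $E$ varies. The \emph{virtual spectrum} is
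\[
\Sigma^{\vir}(H,d):=\bigcup_{H_0\subseteq H\text{ open}}\Sigma(H_0,d|_{H_0}).
\]
\end{definition}

\begin{lemma}\label{lem:invariance}
Let $(H,d)$ and $(H',d')$ be as in Definition~\ref{def:spectrum}, and assume that $\Hom(H,\Z_\ell)$ has rank one.
\begin{enumerate}
\item\label{item:inv-1} If $f:H\to H'$ is an isomorphism, then $d'\circ f=ud$ for some $u\in\Q_\ell^\times$, and
\[
\Sigma^{\vir}(H,d)=u\,\Sigma^{\vir}(H',d').
\]
\item\label{item:inv-2} If $H$ and $H'$ have isomorphic maximal metabelian quotients, then $\Sigma(H,d)=u\,\Sigma(H',d')$ for some $u\in\Q_\ell^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
The scalar $u$ exists by the assumption on the rank. Composition with $f$ gives a bijection between the exceptional characters of corresponding open subgroups, and it multiplies slopes by $u$. This proves \eqref{item:inv-1}. A $1$-cocycle with values in $E(\psi)$ defines a homomorphism to the metabelian group $E\rtimes E^\times$. So $\Sigma(H,d)$ is unchanged when $H$ is replaced with its maximal metabelian quotient, and the same argument proves \eqref{item:inv-2}.
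\end{proof}

Let $U=N\rtimes\overline{\langle\gamma\rangle}$ be a profinite group. We say that $\lambda\in E$ is an \emph{eigenvalue of $\gamma$ on $N$} if there is a nonzero homomorphism $c:N\to E$ such that
\begin{equation}\label{eq:eigen}
c(\gamma x\gamma^{-1})=\lambda\,c(x)\quad\text{for all }x\in N.
\end{equation}
This condition depends only on the coset $\gamma N$.

\begin{lemma}\label{lem:H1}
Let $\psi:U/N\to\calO^\times$ be a character with $\lambda:=\psi(\gamma)\neq1$. Then $H^1(U,E(\psi))\neq0$ if and only if $\lambda$ is an eigenvalue of $\gamma$ on $N$.
\end{lemma}

\begin{proof}
Since $\lambda\neq1$, each cohomology class contains a unique cocycle vanishing at $\gamma$. That cocycle vanishes on $\overline{\langle\gamma\rangle}$, so it is determined by its restriction to $N$, which is a homomorphism satisfying \eqref{eq:eigen}. Conversely, such a homomorphism $c$ extends to the cocycle $xg\mapsto c(x)$, for $x\in N$ and $g\in\overline{\langle\gamma\rangle}$.
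\end{proof}

\subsection{From Sylow subgroups to open subgroups}\label{ss:descent}

An $\ell$-adic cohomology class of a Sylow subgroup need not extend to any open subgroup. The next lemma shows that it can be approximated by classes that do.

\begin{lemma}\label{lem:approximation}
Let $U_0$ be a profinite group and $H$ an $\ell$-Sylow subgroup of $U_0$. Let $T$ be a free $\Z_\ell$-module of finite rank with a $U_0$ action. Let $U$ range over the open subgroups of $U_0$ containing $H$.
\begin{enumerate}
\item\label{item:approx-1} The restriction $\res:H^1(U,T)\to H^1(H,T)$ is injective.
\item\label{item:approx-2} For every $x\in H^1(H,T)$ and $n\geq1$, there exist $U$ and $y\in H^1(U,T)$ such that $x$ and $\res y$ have the same image in $H^1(H,T/\ell^nT)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $T_n:=T/\ell^nT$ and fix $U$. We have $H^1(H,T_n)=\varinjlim H^1(V,T_n)$, where $V$ ranges over the open subgroups with $H\subseteq V\subseteq U$. Each index $[U:V]$ is prime to $\ell$, and the maps
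\[
[U:V]^{-1}\cores:H^1(V,T_n)\longrightarrow H^1(U,T_n)
\]
are compatible with restriction in $V$. So they define a map $t_U:H^1(H,T_n)\to H^1(U,T_n)$ such that $t_U\circ\res$ is the identity.

The maps $t_U$ are compatible as $n$ varies. Because the groups $H^0(-,T_n)$ are finite, we have $H^1(-,T)=\varprojlim H^1(-,T_n)$ for both $H$ and $U$ (see \cite[Chap.~II, \S7]{NSW}). Hence we obtain a left inverse $t_U:H^1(H,T)\to H^1(U,T)$ of $\res$, which proves \eqref{item:approx-1}. For \eqref{item:approx-2}, choose $U$ such that the image of $x$ in $H^1(H,T_n)$ comes from $H^1(U,T_n)$, and take $y:=t_U(x)$.
\end{proof}

\begin{corollary}\label{cor:descent}
Let $U_0$, $H$ and $U$ be as in Lemma~\ref{lem:approximation}.
\begin{enumerate}
\item\label{item:descent-1} Let $\psi:U_0\to\calO^\times$ be a character that is nontrivial on $H$. Then $H^1(H,E(\psi))\neq0$ if and only if $H^1(U,E(\psi))\neq0$ for some $U$.
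\item\label{item:descent-2} Let $d:U_0\to\Z_\ell$ be a nonzero homomorphism. If $\Hom(U,\Q_\ell)$ is spanned by $d$ for every $U$, then $\Hom(H,\Q_\ell)$ is spanned by $d$.
\end{enumerate}
\end{corollary}

\begin{proof}
For \eqref{item:descent-1}, let $T:=\calO(\psi)$. By compactness, $H^1(-,E(\psi))=H^1(-,T)\otimes\Q$. So the ``if'' part follows from Lemma~\ref{lem:approximation}\eqref{item:approx-1}.

Conversely, suppose that every $H^1(U,T)$ is a torsion group. The torsion subgroup of $H^1(H,T)$ is a quotient of $H^0(H,E(\psi)/T)$, which is finite because $\psi|_H\neq1$. Let $m\geq1$ be an integer that kills it. For $x\in H^1(H,T)$, Lemma~\ref{lem:approximation}\eqref{item:approx-2} shows that $mx$ has zero image in $H^1(H,T/\ell^nT)$ for every $n$. So $mx=0$, and therefore $H^1(H,E(\psi))=0$.

For \eqref{item:descent-2}, we apply Lemma~\ref{lem:approximation}\eqref{item:approx-2} to $T=\Z_\ell$. It shows that each homomorphism $H\to\Z_\ell$ vanishes on $H\cap\ker d$ modulo every power of $\ell$. So the homomorphism factors through $d(H)\simeq\Z_\ell$.
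\end{proof}

We will apply this to open subgroups of a Sylow subgroup, by means of the following fact.

\begin{lemma}\label{lem:open}
Let $P$ be an $\ell$-Sylow subgroup of a profinite group $G$. Each open subgroup $H$ of $P$ is an $\ell$-Sylow subgroup of an open subgroup of $G$.
\end{lemma}

\begin{proof}
Choose an open normal subgroup $M$ of $G$ with $M\cap P\subseteq H$. Then $M\cap H=M\cap P$ is an $\ell$-Sylow subgroup of $M$, so $[MH:H]=[M:M\cap H]$ is prime to $\ell$.
\end{proof}

\section{Relationship between the spectrum and Weil numbers}\label{sect:weil}

Throughout this section, $K$ is a global function field with constant field $\F_q$, where $q=p^a$ and $p\neq\ell$. We let $\Omega/K$ be a hyperbolic extension and $P$ an $\ell$-Sylow subgroup of $\Gal(\Omega/K)$.

\subsection{Eigenvalues at a finite level}

Let $L$ be a finite subextension of $\Omega/K$ with constant field $\F_r$, where $r=p^b$. We write
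\[
U_L:=\Gal(\Omega/L)\quad\text{and}\quad N_L:=\Gal(\Omega/L\Fbar),
\]
and we choose $\gamma_L\in U_L$ acting on $\Fbar$ by $x\mapsto x^r$. Since $U_L/N_L\simeq\hZ$, we have $U_L=N_L\rtimes\overline{\langle\gamma_L\rangle}$. Also, $d(\gamma_L)=b$ and $d(U_L)=b\Z_\ell$.

\begin{lemma}\label{lem:finite-level}
Every Frobenius eigenvalue of $\Jac(L)$ is an eigenvalue of $\gamma_L$ on $N_L$. Any other eigenvalue of $\gamma_L$ on $N_L$ is the product of $r$ and a root of unity.
\end{lemma}

\begin{proof}
The maximal unramified abelian pro-$\ell$ extension of $L\Fbar$ is contained in $\Omega$. Its Galois group is the Tate module $T_\ell\Jac(L)$, on which $\gamma_L$ acts as the Frobenius endomorphism. This proves the first claim.

Now let $c:N_L\to E$ be a nonzero homomorphism satisfying \eqref{eq:eigen} for $\gamma_L$. If $c$ vanishes on all inertia groups, then it factors through $T_\ell\Jac(L)$, and $\lambda$ is a Frobenius eigenvalue. Otherwise, $c$ is nonzero on an inertia group $I$ above a place of $L$, say of degree $m$ over $\F_r$. A Frobenius element of the corresponding decomposition group lies in $\gamma_L^mN_L$. Because $\ell\neq p$, it acts on the maximal pro-$\ell$ quotient of $I$ as the $r^m$-th power map. Hence $\lambda^m=r^m$.
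\end{proof}

\begin{corollary}\label{cor:rank-one}
The group $\Hom(P,\Z_\ell)$ has rank one.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:finite-level}, the number $1$ is not an eigenvalue of $\gamma_L$ on $N_L$. So each homomorphism $U_L\to\Q_\ell$ vanishes on $N_L$ and is a multiple of $d$. We conclude by Corollary~\ref{cor:descent}\eqref{item:descent-2}.
\end{proof}

\subsection{Computing the virtual spectrum}

\begin{definition}
We let $\calA(\Omega)\subset\calU$ be the set of normalizations of the Frobenius eigenvalues of $\Jac(L)$, as $L$ ranges over the finite subextensions of $\Omega/K$.
\end{definition}

\begin{proposition}\label{prop:virtual}
We have
\[
\log\calA(\Omega)\ \subseteq\ \Sigma^{\vir}(P,d)\ \subseteq\ \log\calA(\Omega)\cup\{\log p\}.
\]
\end{proposition}

\begin{proof}
Let $\psi$ be an exceptional character of an open subgroup $H$ of $P$, with slope $s$. By Lemma~\ref{lem:open}, $H$ is an $\ell$-Sylow subgroup of an open subgroup $U_0$ of $\Gal(\Omega/K)$. Then $d(H)=d(U_0)$, so $\psi$ extends to a character of $U_0$ that factors through $d$. By Corollary~\ref{cor:descent}\eqref{item:descent-1}, we have $H^1(U_L,E(\psi))\neq0$ for some $L$ with $H\subseteq U_L\subseteq U_0$. Let $\F_{p^b}$ be the constant field of $L$. Since $d(\gamma_L)$ generates $d(H)$, we have $\lambda:=\psi(\gamma_L)\neq1$. By Lemma~\ref{lem:H1}, $\lambda$ is an eigenvalue of $\gamma_L$ on $N_L$. Since $s=b^{-1}\log\lambda$, Lemma~\ref{lem:finite-level} gives the second inclusion.

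For the first inclusion, let $w\in\calA(\Omega)$ be the normalization of a Frobenius eigenvalue $\alpha$ of $\Jac(L)$. If $L'/L$ is a finite extension, then the base change of $\Jac(L)$ is an isogeny factor of $\Jac(L')$, so $w$ is also the normalization of an eigenvalue of $\Jac(L')$. We may therefore assume that $L/K$ is Galois. After a constant field extension, which replaces $\alpha$ with a power, we may also assume that $\alpha$ is a principal unit.

Let $\F_{p^b}$ be the constant field of $L$, and define the character $\psi:=\alpha^{d/b}$ of $U_L$. By Lemmas~\ref{lem:finite-level} and \ref{lem:H1}, we have $H^1(U_L,E(\psi))\neq0$. As $U_L$ is normal, $H:=P\cap U_L$ is an $\ell$-Sylow subgroup of $U_L$. So $\psi|_H$ is exceptional by Corollary~\ref{cor:descent}\eqref{item:descent-1}, and its slope is $b^{-1}\log\alpha=\log w$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eigenvalues}}

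In this subsection, $\Omega=K^{\sep}$. We first show that the Sylow subgroup does not depend on the curve.

\begin{lemma}\label{lem:rational}
Let $q_0:=p^{\ell^e}$, where $e=v_\ell(a)$. Then $K$ is a finite separable extension of degree prime to $\ell$ of a rational function field $\F_{q_0}(t)$. In particular, up to isomorphism, the pair $(P,d)$ and the fixed field of $P$ depend only on $p$ and $v_\ell(a)$.
\end{lemma}

\begin{proof}
By the Weil bounds, $K$ has places of every sufficiently large degree. Choose a place $\mathfrak p$ whose degree $n$ is prime to $p\ell$ and larger than the genus of $K$. By the Riemann--Roch theorem, there is $t\in K$ with pole divisor $\mathfrak p$. Then $K/\F_q(t)$ has degree $n$, so it is separable. The extension $\F_q(t)/\F_{q_0}(t)$ is also separable of degree prime to $\ell$.

It follows that $P$ is an $\ell$-Sylow subgroup of the absolute Galois group of $\F_{q_0}(t)$. Any two of these are conjugate, and conjugation preserves $d$.
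\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eigenvalues}]
Suppose that $\lambda$ is an eigenvalue of $\gamma$ on $F$. Since $\gamma^{\ell^n}\to1$, we have $\lambda^{\ell^n}\to1$, so $\lambda$ is a principal unit. If $\lambda=1$, then $c$ extends to a homomorphism on $P=F\rtimes\overline{\langle\gamma\rangle}$ that is nonzero on $F$, contradicting Corollary~\ref{cor:rank-one}. So $\lambda\neq1$.

Define the character $\psi:=\lambda^{d/a}$ of $G_K$. By Lemma~\ref{lem:H1} and Corollary~\ref{cor:descent}\eqref{item:descent-1}, there is a finite extension $L/K$ with $P\subseteq U_L$ such that $\psi(\gamma_L)$ is an eigenvalue of $\gamma_L$ on $N_L$. If $\F_{q^n}$ is the constant field of $L$, then $\psi(\gamma_L)=\lambda^n$. By Lemma~\ref{lem:finite-level}, either $\lambda^n$ is a Weil $q^n$-number or $\lambda^n/q^n$ is a root of unity. This proves the ``only if'' part.

Conversely, let $\lambda$ be a principal unit of one of the two kinds in the theorem. It suffices to find a function field $L$ with constant field $\F_q$ such that $\lambda$ is an eigenvalue of $\gamma_L$ on $\Gal(L^{\sep}/L\Fbar)$. Indeed, then $H^1(G_L,E(\lambda^{d/a}))\neq0$ by Lemma~\ref{lem:H1}, and the same holds for an $\ell$-Sylow subgroup of $G_L$ by Corollary~\ref{cor:descent}\eqref{item:descent-1}. Lemma~\ref{lem:rational} identifies that subgroup with $P$, compatibly with $d$, and we apply Lemma~\ref{lem:H1} once more.

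If $\lambda$ is a Weil $q$-number, then by the Honda--Tate theorem \cite{Tate-Honda} it is a Frobenius eigenvalue of an abelian variety over $\F_q$. Every abelian variety over $\F_q$ is a quotient of the Jacobian of a smooth projective geometrically connected curve over $\F_q$ \cite{Gabber}. We take $L$ to be the function field of such a curve and use Lemma~\ref{lem:finite-level}.

If $\lambda=q\zeta$ with $\zeta^m=1$, we take $L=\F_q(t)$ and an irreducible polynomial of degree $m$ over $\F_q$. For each of its roots $\theta$, the $\ell$-power roots of $t-\theta$ define a Kummer character
\[
\kappa_\theta:\Gal(L^{\sep}/L\Fbar)\longrightarrow\Z_\ell(1)\simeq\Z_\ell .
\]
These $m$ characters are linearly independent, as one sees by restricting to the inertia groups at the roots. They satisfy $\kappa_{\theta^q}(\gamma_Lx\gamma_L^{-1})=q\,\kappa_\theta(x)$. So $\gamma_L$ acts on their span as $q$ times a cyclic permutation of order $m$, and $q\zeta$ is an eigenvalue.
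\end{proof}

\begin{corollary}\label{cor:spectrum}
Let $\calA_p\subset\calU$ be the set of normalizations of all Weil $p^b$-numbers, for all $b\geq1$. If $P$ is an $\ell$-Sylow subgroup of $G_K$, then $\Sigma(P,d)=\log\calA_p\cup\{\log p\}$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:H1}, the spectrum consists of the numbers $a^{-1}\log\lambda$, for $\lambda$ as in Theorem~\ref{thm:eigenvalues}. If $\alpha$ is a Weil $p^b$-number, then any $\beta$ with $\beta^b=\alpha^a$ is a Weil $q$-number with the same normalization. Finally, each of $\beta$ and $q$ becomes a principal unit after multiplication by a suitable root of unity.
\end{proof}

\section{Frobenius eigenvalues of \'etale covers}\label{sect:covers}

In this section, we prove the following proposition.

\begin{proposition}\label{prop:rank}
If $\Omega/K$ is a hyperbolic extension in characteristic $p\neq\ell$, then $\calA(\Omega)$ contains three elements that are linearly independent in the $\Q$-vector space $\calU$.
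\end{proposition}

For projective curves we cannot prescribe the eigenvalues as we did in Section~\ref{sect:weil}. Instead, we show that a large $p$-group acting freely on a curve forces the Frobenius eigenvalues to satisfy strong congruences, which too small a supply of eigenvalues cannot meet. All curves in this section are smooth, projective and geometrically connected.

\subsection{An invariant divisor class}

\begin{lemma}\label{lem:divisibility}
Let $Y$ be a curve over a finite field $k$ of characteristic $p$, and let $A$ be a finite $p$-group of $k$-automorphisms of $Y$ that acts freely on $Y(\overline k)$. If $h\in\Z[T]$ annihilates the Frobenius endomorphism of the Jacobian of $Y$, then $|A|$ divides $h(1)$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the Frobenius of $k$, acting on the divisors of $Y_{\overline k}$. For $y\in Y(\overline k)$, let $D\in\Pic(Y_{\overline k})$ be the class of the divisor $h(\varphi)[y]$, which has degree $h(1)$. Since $h(\varphi)$ kills $\Pic^0(Y_{\overline k})$, the class $D$ does not depend on $y$. Since $A$ commutes with $\varphi$, it follows that $D$ is fixed by $A$.

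The Hochschild--Serre spectral sequence of the \'etale cover $Y\to Y/A$ gives an exact sequence
\[
\Pic\bigl((Y/A)_{\overline k}\bigr)\longrightarrow\Pic(Y_{\overline k})^A\longrightarrow H^2(A,\overline k^{\times}).
\]
The last group is zero because $\overline k^\times$ is uniquely $p$-divisible. So $D$ is a pullback from $(Y/A)_{\overline k}$, and its degree is divisible by $|A|$.
\end{proof}

\subsection{Unit roots in an abelian $p$-tower}

We fix a valuation $v$ on $\overline\Q$ extending the $p$-adic valuation, with $v(p)=1$. It is well defined on $\calU$. A Frobenius eigenvalue $\beta$ is called a \emph{unit root} if $v(\beta)=0$.

\begin{lemma}\label{lem:unit-roots}
Let $X$ be a curve of genus $g\geq2$ and $p$-rank $\sigma$ over a finite field of characteristic $p$. Suppose that the unit roots of the Jacobians of all the \'etale covers of $X$, over all finite extensions of the base field, have only finitely many normalizations $w_1,\ldots,w_N$. Then $\sigma\leq2N$.
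\end{lemma}

\begin{proof}
The maximal abelian pro-$p$ quotient of $\pi_1(X_{\Fbar})$ is $\Lambda\simeq\Z_p^\sigma$. We enlarge the base field $\F_{p^b}$ so that $X$ has a rational point and Frobenius acts trivially on $\Lambda/p\Lambda$. For $n\geq1$, let $k_n$ be the extension of $\F_{p^b}$ of degree $p^n$. The Frobenius of $k_n$ acts trivially on $A_n:=\Lambda/p^n\Lambda$. So, using the splitting of $\pi_1(X_{k_n})$ given by the rational point, the surjection $\pi_1(X_{\Fbar})\to A_n$ extends to $\pi_1(X_{k_n})$. It defines a geometrically connected \'etale Galois cover $Y_n\to X_{k_n}$ with group $A_n$.

Let $h_n\in\Z[T]$ be the monic polynomial whose roots are the Frobenius eigenvalues of the Jacobian of $Y_n$ over $k_n$, each taken once. The Frobenius endomorphism is semisimple \cite{Tate}, so it is annihilated by $h_n$. By Lemma~\ref{lem:divisibility},
\begin{equation}\label{eq:lower}
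\sigma n\leq v(h_n(1))=\sum_{h_n(\beta)=0}v(1-\beta).
\end{equation}
A root with $v(\beta)>0$ contributes nothing to this sum. We now bound the contribution of the unit roots.

First, we claim that each root $\beta$ of $h_n$ has degree at most $2g$ over $\Q(\mu_{p^n})$. Let $V$ be the $\ell$-adic Tate module of the Jacobian of $Y_n$, tensored with $\Qlbar$, and write $V=\bigoplus_\chi V_\chi$, where $\chi$ runs over the characters of $A_n$. We have $\dim V=2+|A_n|(2g-2)$, and by the Lefschetz formula each nontrivial element of $A_n$ has trace $2$ on $V$. So $\dim V_\chi\leq2g$ for every $\chi$. The Frobenius $\varphi$ preserves $V_\chi$, and
\[
\tr(\varphi^j\mid V_\chi)=\frac1{|A_n|}\sum_{\tau\in A_n}\chi(\tau)^{-1}\tr(\tau\varphi^j\mid V)\in\Q(\mu_{p^n})
\]
for all $j\geq 1$, because endomorphisms of abelian varieties have integer traces. So the characteristic polynomial of $\varphi$ on $V_\chi$ has coefficients in $\Q(\mu_{p^n})$, which proves the claim.

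Next, choose $\eta_i\in\overline\Q^\times$ representing $w_i^b$, for $i=1,\ldots,N$. Then $v(\eta_i)=0$, and $\eta_i$ is not a root of unity since $|\eta_i|=p^{b/2}$. By our assumption, each unit root $\beta$ of $h_n$ has the form
\[
\beta=\zeta\,\eta_i^{p^n}
\]
for some $i$ and some root of unity $\zeta$. By the claim, the degree of $\zeta$ over $\Q(\mu_{p^n})$ is bounded independently of $n$. If $\zeta$ has order $p^em$ with $p\nmid m$, then this degree is $[\Q(\mu_m):\Q]\cdot p^{\max(e-n,0)}$. So there is an integer $M\geq1$, independent of $n$ and $\beta$, such that $\zeta^{Mp^n}=1$.

Therefore, the unit roots of $h_n$ with normalization $w_i$ are among the roots of
\[
T^{Mp^n}-\eta_i^{Mp^{2n}}.
\]
Every root $\xi$ of this polynomial satisfies $v(1-\xi)\geq0$. So the total contribution to \eqref{eq:lower} of the unit roots with normalization $w_i$ is at most $v(1-\eta_i^{Mp^{2n}})$.

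Finally, let $x\in\overline\Q^\times$ satisfy $v(x)=0$ and not be a root of unity. If $v(1-x^{p^j})>1$, then $v(1-x^{p^{j+1}})=v(1-x^{p^j})+1$. So $v(1-x^{p^j})-j$ is bounded above as $j$ varies. Taking $x=\eta_i^M$, we deduce from \eqref{eq:lower} that
\[
\sigma n\leq N(2n+C)
\]
for a constant $C$ independent of $n$. The lemma follows by letting $n\to\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rank}}

We use the following theorem of Raynaud \cite[Thm.~4.3.1]{Raynaud}. Let $X_0$ be a curve of genus $g\geq2$ over $\Fbar$. Then, for every sufficiently large prime $r$, there is a connected \'etale $\Z/r\Z$-cover $X\to X_0$ such that the quotient of the Jacobian of $X$ by the image of the Jacobian of $X_0$ is ordinary. In particular, $X$ has $p$-rank at least $(r-1)(g-1)$.

Since $\Omega/K$ is hyperbolic, it therefore contains the function field of a curve $X$ of $p$-rank at least $3$ over a finite field, together with the function fields of all its \'etale covers. By Lemma~\ref{lem:unit-roots}, there are $w_1\neq w_2$ in $\calA(\Omega)$ with $v(w_1)=v(w_2)=0$. The set of Frobenius eigenvalues of an abelian variety over $\F_{p^b}$ is stable under $\alpha\mapsto p^b/\alpha$, so $w_3:=p/w_1$ also lies in $\calA(\Omega)$.

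Suppose that $w_1^{x}w_2^{y}w_3^{z}=1$ with $x,y,z\in\Q$. Applying $v$ gives $z=0$, and then applying $|\cdot|$ gives $x+y=0$. So $(w_1/w_2)^x=1$ in $\calU$, which forces $x=y=0$. Hence $w_1,w_2,w_3$ are linearly independent. \qed

\section{The isomorphism problem}\label{sect:isomorphism}

\subsection{Rescaling the spectrum}\label{ss:rescaling}

We recall the $\ell$-adic six exponentials theorem of Lang and Serre.

\begin{theorem}[{\cite{Serre-exp}, \cite[Appendix]{Lang}}]\label{thm:six}
Let $x_1,x_2\in\C_\ell$ be linearly independent over $\Q$, and let $y_1,y_2,y_3\in\C_\ell$ be linearly independent over $\Q$. Assume that $|x_iy_j|_\ell<\ell^{-1/(\ell-1)}$ for all $i,j$. Then at least one of the six numbers $\exp(x_iy_j)$ is transcendental.
\end{theorem}

\begin{proposition}\label{prop:rescaling}
Let $p,p'$ be primes different from $\ell$. Let $\calA\subseteq\calA_p$ and $\calA'\subseteq\calA_{p'}$ be subsets, each containing three linearly independent elements. Let $\Sigma$ and $\Sigma'$ be sets such that
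\[
\log\calA\subseteq\Sigma\subseteq\log\calA\cup\{\log p\}\quad\text{and}\quad\log\calA'\subseteq\Sigma'\subseteq\log\calA'\cup\{\log p'\}.
\]
If $\Sigma=u\Sigma'$ for some $u\in\Q_\ell^\times$, then $p=p'$, $u=1$ and $\calA=\calA'$.
\end{proposition}

\begin{proof}
Let $w_1,w_2,w_3\in\calA'$ be linearly independent. For each $j$, there is $z_j\in\calA\cup\{p\}$ with $u\log w_j=\log z_j$. Choose an integer $m\geq1$ such that $w_j^m$ and $z_j^m$ are represented by algebraic numbers $\omega_j$ and $\xi_j$ in the disc $|x-1|_\ell<\ell^{-1/(\ell-1)}$. The numbers $y_j:=\log\omega_j$ are linearly independent over $\Q$, because $\log$ is injective on $\calU$. The six numbers
\[
\exp(y_j)=\omega_j\quad\text{and}\quad\exp(uy_j)=\xi_j\qquad(j=1,2,3)
\]
are algebraic. By Theorem~\ref{thm:six} applied to $x_1=1$ and $x_2=u$, we conclude that $u\in\Q$.

The injectivity of $\log$ now gives $z_1=w_1^u$ in $\calU$. Taking archimedean absolute values, we find that $(p')^{u/2}$ equals $p^{1/2}$ or $p$. As $u$ is rational, this implies that $p=p'$ and $u\in\{1,2\}$. By symmetry, $u^{-1}\in\{1,2\}$ as well, so $u=1$ and $\Sigma=\Sigma'$. Since $p\notin\calA_p$, we obtain
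\[
\log\calA=\Sigma\setminus\{\log p\}=\Sigma'\setminus\{\log p\}=\log\calA',
\]
and hence $\calA=\calA'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:curves}}\label{ss:proof-curves}

By Corollary~\ref{cor:rank-one} and Lemma~\ref{lem:invariance}\eqref{item:inv-1}, there is $u\in\Q_\ell^\times$ such that $d'\circ f=ud$ and $\Sigma^{\vir}(P,d)=u\,\Sigma^{\vir}(P',d')$. By Propositions~\ref{prop:virtual} and \ref{prop:rank}, these two virtual spectra satisfy the hypotheses of Proposition~\ref{prop:rescaling}, with $\calA=\calA(\Omega)$ and $\calA'=\calA(\Omega')$. So $p=p'$, $u=1$ and $\calA(\Omega)=\calA(\Omega')$. In particular,
\[
a\Z_\ell=d(P)=d'(P')=a'\Z_\ell ,
\]
and the first two statements follow.

For the last statement, let $B$ be a simple abelian variety over $\Fbar$. Let $w$ be the normalization of a Frobenius eigenvalue of a model of $B$ over a finite field. By Tate's theorem \cite{Tate}, two abelian varieties over a finite field admit a nonzero homomorphism if and only if they have a common Frobenius eigenvalue. Two eigenvalues have the same normalization exactly when they become equal over a common finite extension of the base fields. So $B$ is an isogeny factor of $\Jac(L)_{\Fbar}$ for some finite subextension $L$ of $\Omega/K$ if and only if $w\in\calA(\Omega)$. The same holds for $\Omega'$, and $\calA(\Omega)=\calA(\Omega')$. \qed

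\subsection{Proof of Theorem~\ref{thm:classification}}\label{ss:proof-classification}

Lemma~\ref{lem:rational} shows that \eqref{item:numbers} implies \eqref{item:fields}. Since $P$ is the absolute Galois group of its fixed field, \eqref{item:fields} implies \eqref{item:groups}, which in turn implies \eqref{item:metabelian}. It remains to deduce \eqref{item:numbers} from \eqref{item:metabelian}.

Assume \eqref{item:metabelian}. By Corollary~\ref{cor:rank-one}, $\Hom(P',\Z_\ell)$ has rank one. We first show that $K'$ is a function field of characteristic different from $\ell$.

Suppose that $K'$ is a number field. Choose an integer $n\geq3$ prime to $\ell$ and an element $\pi\in K'$ of valuation one at some finite place. Then $L:=K'(\pi^{1/n})$ has degree $n$ over $K'$ and has a complex place. By class field theory, $\Hom(G_L,\Z_\ell)$ has rank at least $2$. It restricts injectively to an $\ell$-Sylow subgroup of $G_L$, and that subgroup is conjugate to $P'$. This is a contradiction.

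Suppose that $K'$ has characteristic $\ell$. Then $P'$ is a free pro-$\ell$ group \cite[Chap.~II, \S2.2]{Serre-GC}. By Artin--Schreier theory, $H^1(G_{K'},\Z/\ell\Z)$ is infinite, and it injects into $H^1(P',\Z/\ell\Z)$. So $P'$ has infinite rank, which is again a contradiction.

Thus $K'$ has a constant field with $(p')^{a'}$ elements, where $p'\neq\ell$. An isomorphism $f$ between the maximal metabelian quotients satisfies $d'\circ f=ud$ for some $u\in\Q_\ell^\times$. As in Lemma~\ref{lem:invariance}\eqref{item:inv-2}, we then have $\Sigma(P,d)=u\,\Sigma(P',d')$. These spectra are given by Corollary~\ref{cor:spectrum}. The set $\calA_p$ contains $\calA(K^{\sep})$, so it contains three linearly independent elements by Proposition~\ref{prop:rank}, and the same is true of $\calA_{p'}$. By Proposition~\ref{prop:rescaling}, $p=p'$ and $u=1$. Comparing the images of $d$ and $d'$ gives $v_\ell(a)=v_\ell(a')$. \qed

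\begin{corollary}\label{cor:commensurable}
Let $K$ and $K'$ be global function fields of characteristics different from $\ell$, and let $P$ and $P'$ be $\ell$-Sylow subgroups of $G_K$ and $G_{K'}$.
\begin{enumerate}
\item An open subgroup $H$ of $P$ is isomorphic to $P$ if and only if $d(H)=d(P)$.
\item The groups $P$ and $P'$ have isomorphic open subgroups if and only if $K$ and $K'$ have the same characteristic.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:open}, an open subgroup $H$ of $P$ is an $\ell$-Sylow subgroup of $G_L$ for a finite separable extension $L/K$. If $\F_{p^b}$ is the constant field of $L$, then $d(H)=b\Z_\ell$. So by Theorem~\ref{thm:classification}, the pair $(p,d(H))$ is a complete isomorphism invariant of $H$. Both statements follow, since $\ell^n\Z_\ell$ occurs as $d(H)$ for every sufficiently large $n$.
\end{proof}

\begin{thebibliography}{NSW08}

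\bibitem[BJN15]{BJN}
L.~Bary-Soroker, M.~Jarden and D.~Neftin, \emph{The Sylow subgroups of the absolute Galois group $\Gal(\Q)$}, Adv. Math. \textbf{284} (2015), 186--212.

\bibitem[BT02]{BT}
F.~Bogomolov and Y.~Tschinkel, \emph{Unramified correspondences}, Algebraic number theory and algebraic geometry, Contemp. Math. \textbf{300}, Amer. Math. Soc., 2002, 17--25.

\bibitem[Gab01]{Gabber}
O.~Gabber, \emph{On space filling curves and Albanese varieties}, Geom. Funct. Anal. \textbf{11} (2001), 1192--1200.

\bibitem[HKT08]{HKT}
J.~W.~P. Hirschfeld, G.~Korchm\'aros and F.~Torres, \emph{Algebraic curves over a finite field}, Princeton University Press, 2008.

\bibitem[KS26]{KS}
I.~Karshon and M.~Shusterman, \emph{Pro-$\ell$-by-cyclotomic and tamely ramified variants of the Neukirch--Uchida theorem}, preprint, arXiv:2601.01251.

\bibitem[Lab66]{Labute}
J.~Labute, \emph{Demu\v{s}kin groups of rank $\aleph_0$}, Bull. Soc. Math. France \textbf{94} (1966), 211--244.

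\bibitem[Lan66]{Lang}
S.~Lang, \emph{Introduction to transcendental numbers}, Addison-Wesley, 1966.

\bibitem[LN23]{LN}
A.~Lubotzky and D.~Neftin, \emph{Sylow-conjugate number fields}, Israel J. Math. \textbf{257} (2023).

\bibitem[NSW08]{NSW}
J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[Ray82]{Raynaud}
M.~Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France \textbf{110} (1982), 103--125.

\bibitem[ST09]{ST09}
M.~Sa\"idi and A.~Tamagawa, \emph{A prime-to-$p$ version of Grothendieck's anabelian conjecture for hyperbolic curves over finite fields of characteristic $p>0$}, Publ. Res. Inst. Math. Sci. \textbf{45} (2009), 135--186.

\bibitem[ST18]{ST18}
M.~Sa\"idi and A.~Tamagawa, \emph{A refined version of Grothendieck's anabelian conjecture for hyperbolic curves over finite fields}, J. Algebraic Geom. \textbf{27} (2018), 383--448.

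\bibitem[Ser66]{Serre-exp}
J.-P. Serre, \emph{D\'ependance d'exponentielles $p$-adiques}, S\'eminaire Delange--Pisot--Poitou \textbf{7} (1965--66), exp.~15.

\bibitem[Ser68]{Serre-abelian}
J.-P. Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem[Ser97]{Serre-GC}
J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[Tam97]{Tamagawa}
A.~Tamagawa, \emph{The Grothendieck conjecture for affine curves}, Compositio Math. \textbf{109} (1997), 135--194.

\bibitem[Tat66]{Tate}
J.~Tate, \emph{Endomorphisms of abelian varieties over finite fields}, Invent. Math. \textbf{2} (1966), 134--144.

\bibitem[Tat71]{Tate-Honda}
J.~Tate, \emph{Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps fini (d'apr\`es T.~Honda)}, S\'eminaire Bourbaki 1968/69, exp.~352, Lecture Notes in Math. \textbf{179}, Springer, 1971, 95--110.

\bibitem[Uch77]{Uchida}
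K.~Uchida, \emph{Isomorphisms of Galois groups of algebraic function fields}, Ann. of Math. (2) \textbf{106} (1977), 589--598.

\end{thebibliography}

\end{document}
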